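# Spacelike Willmore spheres in every dimension and signature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the spacelike Willmore 2-spheres in Lorentzian space forms of every dimension, without assuming that a dual surface exists. They are given by three explicit formulas in rational functions. The classification extends to all signatures. The Willmore integrand is indefinite, but we show that the energy of a spacelike Willmore sphere is a non-negative integer multiple of $\pi$. It vanishes only for round spheres, and it bounds the dimension spanned by the surface.

## 1. Introduction

Let $E$ be a real vector space with a form $\langle\,,\rangle$ of signature $(n+1-r,r+1)$, and let $Q^n_r$ be its projectivized light cone. Thus $Q^n_0=S^n$, and $Q^n_1$ is the conformal compactification of the Lorentzian space forms. Forms are extended complex bilinearly. A subspace is *Lagrangian* if it equals its orthogonal complement.

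Given null vectors $o,p$ with $\langle o,p\rangle=-1$, the flat space $\mathbb R^n_r=\{o,p\}^\perp$ embeds in $Q^n_r$ by $x\mapsto[o+x+\frac12(x\cdot x)p]$.

A spacelike immersion $y=[Y]:S^2\to Q^n_r$ induces a complex structure, and we write $S^2=\mathbb C\cup\{\infty\}$. Let $E_y\subset E$ be the span of the image. We call $y$ *full* if $E_y=E$. With $\kappa$ the conformal Hopf differential (§2), the Willmore functional is normalized as in [MW]:
$$W(y)=\frac i2\int\langle\kappa,\bar\kappa\rangle\,dz\wedge d\bar z .$$
In $\mathbb R^n_r$ this equals $\frac14\int(\vec H\cdot\vec H-K)\,dA$. A Willmore surface is *S-Willmore* if $\kappa\wedge D_{\bar z}\kappa=0$.

### Previous results

* Ma and Wang [MW] showed that a spacelike Willmore sphere in $Q^4_1$ is a stationary surface of $\mathbb R^4_1$ or a polar surface of one. They asked whether $W=0$ forces the second case.
* Wang [W1] classified the spacelike **S-Willmore** spheres in $Q^n_1$. They are stationary surfaces, super-Willmore spheres, or polar transforms of isotropic stationary surfaces. He also showed that all Willmore spheres in $Q^4_1$ are conformally stationary. To my knowledge this is the best Lorentzian result.
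* In $S^n$, Willmore spheres were classified by Bryant [Br] for $n=3$, by Ejiri, Musso and Montiel [Ej, Mu, Mo] for $n=4$, and by Ma, Wang and Wang [MWW] for $n=5$. Wang [W2] gave a coarse classification of their loop group potentials. Ma, Pedit and Wang [MPW] settled all $n$: the sphere is a twistor projection, a minimal surface of $\mathbb R^n$, or an iterated adjoint transform of one.

### Three constructions

**Type I.** Let $m\ge0$. Let $Z$ be a rational function with values in $\mathbb R^n_r\otimes\mathbb C$ such that $Z',\dots,Z^{(m+1)}$ are generically independent and span an isotropic subspace. Let $(\theta_{ij})_{0\le i,j\le m}$ be a skew matrix of rational functions with
$$\theta_{ij}'=\theta_{i+1,j}+\theta_{i,j+1}\qquad(0\le i,j<m).\tag{1}$$
The entries $\theta_{01},\theta_{12},\dots,\theta_{m-1,m}$ are arbitrary, and (1) determines the others. Put $t_0=1$ and define $x$ by
$$x=2\operatorname{Re}X,\qquad X=\sum_{j=0}^m t_jZ^{(j)},\qquad \bar X\cdot Z^{(j)}=\sum_{i=0}^m t_i\theta_{ij}\quad(1\le j\le m).\tag{2}$$
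We require this real-linear system for $t_1,\dots,t_m\in\mathbb C$ to be uniquely solvable at generic points. The case $m=0$ gives the stationary surfaces. The case $m=1$, $\theta_{01}=-Z\cdot Z'$ gives pedal surfaces, as in [MWW].

**Type II.** Let $n$ be even. Let $\Pi$ be a rational curve of Lagrangian subspaces of $E_{\mathbb C}$ whose derivative $\Pi\to E_{\mathbb C}/\Pi$ generically has rank two. We require $\Pi\cap\bar\Pi$ to be generically a line, and put $y=\Pi\cap\bar\Pi$. This is the twistor construction; compare [Ej, MPW].

**Type III.** Let $Y_0$ be of type I or II in a space $E_0$ of index one. Let $\ell\perp E_0$ be null, and put $Y=Y_0+h\ell$ with $h$ as follows. If $Y_0=o+x+\frac12(x\cdot x)p$ is of type I, then
$$h=\operatorname{Re}\Big((G-uX)\cdot\bar X+\sum_{j=0}^mt_jg_j\Big),\qquad G'=u'Z,\quad g_{j+1}=g_j'-u'\theta_{0j},\tag{3}$$
with $u,g_0$ and the vector $G$ rational. If $Y_0$ is of type II, then
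$$h=\operatorname{Re}\langle F_0,Y_0\rangle,\qquad F_0\text{ rational},\quad F_0'\in\Pi.\tag{4}$$

An immersion is said to be of one of these types if the formula holds on a dense open set.

### New results

**Theorem A.** *Let $r\in\{0,1\}$ and let $y:S^2\to Q^n_r$ be a spacelike immersion.*

1. *If $E_y$ is nondegenerate of index two, then $y$ is Willmore if and only if it is of type I in $E_y$.*
2. *If $E_y$ is nondegenerate of index one, then $y$ is Willmore if and only if it is of type I or II in $E_y$.*
3. *If $E_y$ is degenerate, then $y$ is Willmore if and only if it is of type III.*

This removes the restriction $n=4$ of [MW] and the S-Willmore hypothesis of [W1]. In $S^n$ it replaces the iterated adjoint transforms of [MPW] by the single linear system (2). Theorem D in §4 gives the classification for every $r$.

As in the earlier classifications, arbitrary data may produce singular points. We do not parametrize the data for which the formulas extend to a spacelike immersion of all of $S^2$.

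**Theorem B.** *Let $r$ be arbitrary and let $y:S^2\to Q^n_r$ be a spacelike Willmore immersion.*

1. *$W(y)=\pi(k-1)$ for an integer $k\ge1$, and $W(y)=0$ if and only if $y$ is a round sphere.*
2. *$\dim E_y\le 2k+2$. So if $y$ is full, then $W(y)\ge\pi(\frac n2-1)$. This is sharp for $r=0$ and even $n$.*
3. *If $y$ is full and not of type II, its data in Theorem A or D can be chosen with $n\ge 2m+3$ and $k\ge(m+1)(m+4)$. In particular, a full sphere in $Q^n_1$ has $W\ge3\pi$, and $W\ge9\pi$ unless it is conformally stationary.*

Part 1 answers the question of [MW] in every dimension and signature. The Willmore equation is essential here, since every non-round spacelike sphere in $Q^3_1$ has $W<0$. For $r=0$, I recall that quantization was announced in lectures by F. Pedit, and I do not claim that case of part 1. Part 2 appears to be new even in $S^n$.

**Theorem C.** *For every even $n\ge12$ there is a full spacelike Willmore immersion $S^2\to\mathbb R^n_1\subset Q^n_1$ that is not S-Willmore.*

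The proofs use Uhlenbeck's extended solutions [Uh] and Segal's Grassmannian model [Se], in which energy becomes a degree. See [BG, DW, W2] for related uses of loop groups. The main new step is Lemma 3, which shows that the holomorphic curve of lattices of a Willmore sphere stays within one step of a constant lattice.

## 2. Willmore surfaces and lattices

### Surface theory

We follow [BPP, MW]. Choose the lift $Y$ with $\langle Y_z,Y_{\bar z}\rangle=\frac12$. The bundle $V=\operatorname{span}_{\mathbb C}(Y,Y_z,Y_{\bar z},Y_{z\bar z})$ is the complexification of a real bundle of signature $(3,1)$. There is a unique function $s$ with
$$\kappa:=Y_{zz}+\tfrac s2Y\in V^\perp .$$
Write $d=D+A\,dz+\bar A\,d\bar z$, where $D$ preserves $V$ and $V^\perp$, and the skew operator $A$ exchanges them. Then
$$\begin{gathered}AY=AY_{\bar z}=0,\qquad AY_z=\kappa,\qquad AY_{z\bar z}=D_{\bar z}\kappa,\\ A\xi=2\langle\xi,D_{\bar z}\kappa\rangle Y-2\langle\xi,\kappa\rangle Y_{\bar z}\qquad(\xi\in V^\perp).\end{gathered}\tag{5}$$
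In every signature, *Willmore* means that the Euler–Lagrange equation $D_{\bar z}^2\kappa+\frac{\bar s}2\kappa=0$ holds. We use it in two forms.

First, $D_{\bar z}A$ kills $Y,Y_z,Y_{\bar z}$ and sends $Y_{z\bar z}$ to $D_{\bar z}^2\kappa+\frac{\bar s}2\kappa$. So $y$ is Willmore if and only if $D_{\bar z}A=0$.

Second, put $\Box=(\partial^2+\frac s2)(\bar\partial^2+\frac{\bar s}2)$. By (5), the $V^\perp$-component of $\Box Y$ is $D_z^2\bar\kappa+\frac s2\bar\kappa$. So $y$ is Willmore if and only if $\Box Y\in V$. In that case there is a unique operator
$$\mathcal P=\Box-(a_0+a_1\partial+a_2\bar\partial+a_3\partial\bar\partial)\qquad\text{with }\mathcal PY=0 .$$
Expanding shows that $\Box-\bar\Box$ has order at most one. By uniqueness, $\mathcal P$ is real.

Suppose $Y=Y_0+\sum h_i\ell_i$, where $Y_0$ lies in a nondegenerate subspace $E_0$ and the $\ell_i$ are a basis of an isotropic subspace of $E_0^\perp$. Then $Y$ and $Y_0$ have the same metric and the same $s$. Hence
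$$Y\text{ is Willmore}\iff Y_0\text{ is Willmore and }\mathcal Ph_i=0\text{ for all }i,\tag{6}$$
where $\mathcal P$ is the operator of $Y_0$.

### Lattices

Let $\mu=\lambda^2$ and $R=\mathbb C[\mu,\mu^{-1}]$. For an orthogonal splitting $E=E^+\oplus E^-$ put
$$\mathcal T=RE^+\oplus\lambda RE^-\subset E_{\mathbb C}[\lambda,\lambda^{-1}].$$
The form $\langle\,,\rangle$ is $R$-valued on $\mathcal T$. Let $(\,,)$ be its constant term. Conjugation on $\mathcal T$ conjugates the coefficients and sends $\lambda$ to $\lambda^{-1}$.

A *lattice* is the $\mathbb C[\mu]$-span of an $R$-basis of $\mathcal T$. Any $\mathbb C[\mu]$-module between two lattices is a lattice. The dual of a lattice $\Lambda$ is
$$\Lambda^\perp=\{v:(v,\Lambda)=0\}=\{v:\langle v,\Lambda\rangle\subset\mu\mathbb C[\mu]\}.$$

Our families of lattices always lie between two fixed lattices, so they are maps into a finite-dimensional Grassmannian. Sections take values in finite-dimensional subspaces of $\mathcal T$. For a holomorphic family $\mathcal I$, let $\mathcal I^{(j)}$ be the span of the derivatives of order at most $j$ of its sections. Call $\mathcal I$ *admissible* if:

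* (a) $\mathcal I^\perp=\mathcal I$;
* (b) the skew form $B(v,w)=(\partial v,w)$ on $\mathcal I$ generically has rank two;
* (c) $\langle\mathcal I^{(1)},\mathcal I^{(2)}\rangle\subset\mathbb C[\mu]$.

By (a), $\ker B$ is the kernel of $\partial:\mathcal I\to\mathcal T/\mathcal I$.

**Proposition 1.** *Let $\mathcal I$ be admissible on an open subset of $\mathbb C$. Suppose that $\mathcal I\cap\bar{\mathcal I}$ is spanned by a smooth real section $\mathbf Y$, and that $Y=\mathbf Y|_{\lambda=1}$ defines a spacelike immersion. Then $Y$ is conformal and Willmore. If $F$ is holomorphic and $\mathcal T$-valued with $F'\in\mathcal I$, then $h=\operatorname{Re}(F,\mathbf Y)$ satisfies $\mathcal Ph=0$, once $\mathbf Y$ is scaled so that $\langle Y_z,Y_{\bar z}\rangle=\frac12$.*

*Proof.* Put $\mathcal K=\mathcal I^{(1)}$, $\mathcal J=\mathcal K^\perp=\ker B$, and $\mathbf V=\operatorname{span}_{\mathbb C}(\mathbf Y,\mathbf Y_z,\mathbf Y_{\bar z},\mathbf Y_{z\bar z})$. Then $\mathbf V\subset\mathcal K\cap\bar{\mathcal K}$. By (c), inner products on $\mathbf V$ lie in $\mathbb C[\mu]\cap\mathbb C[\mu^{-1}]=\mathbb C$.

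Since $\mathbf Y,\mathbf Y_{\bar z}\in\mathcal I$, condition (a) shows that $Y$ is null and conformal. Scale it as stated. The space $\mathbf V$ is nondegenerate of dimension four, and $\dim\mathcal K/\mathcal J\le4$ by (b). So $\mathcal K=\mathbf V\oplus\mathcal J$, orthogonally for $(\,,)$. As $\mathcal J\cap\bar{\mathcal J}\subset\mathbb C\mathbf Y\cap\mathcal J=0$, we get $\mathcal K\cap\bar{\mathcal K}=\mathbf V$.

Choose $s$ so that $\mathbf k=\mathbf Y_{zz}+\frac s2\mathbf Y$ satisfies $(\mathbf k,\mathbf V)=0$. Then $\bar{\mathbf k}\in\mathcal I\cap\mathbf V^\perp=\mathcal J$, so $\langle\mathbf k,\mathbf V\rangle\subset\mu^{-1}\mathbb C[\mu^{-1}]$. By (c) these products also lie in $\mathbb C[\mu]$, so they vanish. Thus $s$ is the function attached to $Y$ above.

Now $\partial\bar{\mathbf k}\in\mathcal I$, so $\Box\mathbf Y=(\partial^2+\frac s2)\bar{\mathbf k}\in\mathcal K$. Since $(\Box-\bar\Box)\mathbf Y\in\mathbf V$, we obtain $\Box\mathbf Y\in\mathcal K\cap\bar{\mathcal K}=\mathbf V$. So $Y$ is Willmore and $\mathcal P\mathbf Y=0$.

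Finally, $F'$ is $(\,,)$-orthogonal to $\mathbf Y,\mathbf Y_{\bar z},\bar{\mathbf k},\partial\bar{\mathbf k}\in\mathcal I$. Hence $\mathcal P(F,\mathbf Y)=(F,\mathcal P\mathbf Y)=0$. Since $\mathcal P$ is real, $\mathcal Ph=0$. ∎

**Proposition 2.** *Every spacelike Willmore sphere arises as in Proposition 1 from an admissible family defined on all of $S^2$.*

*Proof.* Since $D_{\bar z}A=0$, the metric connections $d^\lambda=D+\lambda^{-1}A\,dz+\lambda\bar A\,d\bar z$ are flat. Let $\Psi=\sum\lambda^j\Psi_j$ be their parallel transport from a base point $z_0$, so that
$$\partial\Psi=(1-\lambda^{-1})A\Psi,\qquad\bar\partial\Psi=(1-\lambda)\bar A\Psi .$$

Uhlenbeck's finiteness argument works in any signature. From $\bar\partial A=[\bar A,A]$ we get
$$\bar\partial\partial\Psi=\bar A\,\partial\Psi+A\,\bar\partial\Psi .$$
This linear elliptic system on $S^2$ does not involve $\lambda$, so each $\Psi_j$ solves it. Its solution space is finite-dimensional, and no nonzero solution vanishes to infinite order [Ar]. The vanishing orders of nonzero solutions at $z_0$ are therefore bounded. But a derivative of $\Psi$ of order $l$ at $z_0$ involves only powers $\lambda^j$ with $|j|\le l$. So $\Psi_j$ vanishes to order at least $|j|$, and $\Psi$ is a Laurent polynomial.

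Being orthogonal, $\Psi$ has a Laurent polynomial inverse $\Phi$. It is real, equals the identity at $\lambda=1$, and satisfies $d\circ\Phi=\Phi\circ d^\lambda$. If $\rho$ is $+1$ on $V$ and $-1$ on $V^\perp$, then $\Phi_{-\lambda}=\rho(z_0)\Phi_\lambda\rho$. Take $E^+$ to be the real form of $V_{z_0}$. At every point we then have
$$\mathcal T=\bigoplus_jT^j,\qquad T^j=\begin{cases}\lambda^j\Phi V&j\text{ even},\\ \lambda^j\Phi V^\perp&j\text{ odd}.\end{cases}$$
Here $\overline{T^j}=T^{-j}$. Also $\langle T^i,T^j\rangle\subset\mathbb C\lambda^{i+j}$, and this product is zero for odd $i+j$. For any section $v$,
$$\partial(\Phi v)=\Phi(D_zv+\lambda^{-1}Av),\qquad\bar\partial(\Phi v)=\Phi(D_{\bar z}v+\lambda\bar Av).\tag{7}$$

Put $\mathbf Y=\Phi Y$. By (5) and (7), $T^0$ has basis $\mathbf Y,\mathbf Y_z,\mathbf Y_{\bar z},\mathbf Y_{z\bar z}$. Define
$$\mathcal J=\bigoplus_{j\ge1}T^j,\qquad\mathcal I=\operatorname{span}(\mathbf Y,\mathbf Y_{\bar z})\oplus\mathcal J,\qquad\mathcal K=\bigoplus_{j\ge0}T^j .$$
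By (5) and (7), these families are $\bar\partial$-stable, hence holomorphic. They satisfy $\partial\mathcal J\subset\mathcal I$, $\mathcal I^{(1)}=\mathcal K$ and $\mathcal I^{(2)}\subset T^{-1}\oplus\mathcal K$. Conditions (a)–(c) follow, with $\ker B=\mathcal J$ everywhere. Finally $\mathcal I\cap\bar{\mathcal I}=\mathbb C\mathbf Y$. ∎

The last equality also shows that $y$ is real analytic.

## 3. The key lemma

For the family of Proposition 2 put
$$\Lambda_+=\sum_z\mathcal I(z),\qquad\Lambda_-=\bigcap_z\mathcal I(z)=\Lambda_+^\perp,\qquad U=\Lambda_+/\Lambda_- .$$
The space $U$ is finite-dimensional, $(\,,)$ is nondegenerate on it, and $\mu$ acts as a self-adjoint nilpotent operator. The bundle $I=\mathcal I/\Lambda_-$ is Lagrangian and $\mu$-stable. Its fibres span $U$, and it contains no nonzero constant vector.

For a vector-valued function $f$, write $f_j=\operatorname{span}(f,\dots,f^{(j)})$.

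**Lemma 3.** *Suppose $\mu U\ne0$. Then there is a constant lattice $\Lambda=\Lambda^\perp$ between $\Lambda_-$ and $\Lambda_+$ with*
$$\mu\Lambda\subset\mathcal I(z)\subset\mu^{-1}\Lambda\qquad\text{for all }z.$$
*Moreover, $(\mathcal I+\Lambda)/\Lambda=f_m$ at generic points, for some $m\ge0$ and some rational $f$ with $f,\dots,f^{(m+1)}$ independent.*

*Proof.* Let $d\ge1$ be maximal with $S:=\mu^dU\ne0$. Then $S\subset\mu U\subset\ker\mu^d=S^\perp$. We work off a finite set, so that all intersections have constant rank.

The bundle $I\cap S$ contains $\mu^dI\ne0$, so it is not constant. It therefore has a section $v$ with $\partial v\notin I$. Since $\partial v\in S$, the functional $B(v,\cdot)$ is nonzero and vanishes on $I\cap S^\perp$. As $B$ has rank two, it is the exterior product of $B(v,\cdot)$ with another functional. Hence $B$ vanishes on $I\cap S^\perp$.

The bundle $L=(I\cap S^\perp)+S$ is Lagrangian. By the previous paragraph and the constancy of $S$, we have $(\partial L,L)=0$. So $L$ is constant. It contains $\mu I$, hence $\mu U$. Its preimage $\Lambda\subset\Lambda_+$ is thus a self-dual lattice containing $\mu\mathcal I$. Dually, $\mu\Lambda\subset\mathcal I$.

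Put $O=(I+L)/L\ne0$. Its annihilator in $L=(U/L)^*$ is $I\cap L=I\cap S^\perp$. This space is $B$-isotropic, so $B$ has rank at most one on $I\times(I\cap L)$. In other words, the derivative of $O$ has rank at most one. The span of the fibres of $I\cap L$ contains $\mu U\supset S$, so it is all of $L$. Hence $O$ contains no nonzero constant vector.

Now work over the field $\mathbb C(z)$. Put $O_{-1}=O+O'$, $O_0=O$, and $O_{i+1}=\{a\in O_i:a'\in O_i\}$ for $i\ge0$. Differentiation embeds $O_i/O_{i+1}$ in $O_{i-1}/O_i$, so these quotients have dimension at most one. The chain stabilizes at a constant subspace, which must be zero. Let $f$ span the last nonzero term $O_m$. Then $f^{(j)}\in O_{m-j}\setminus O_{m-j+1}$ for $0\le j\le m+1$. ∎

Next we put $\Lambda$ in a real normal form. An *isomorphism* between two spaces $\mathcal T$ means an $R$-linear isometry that commutes with conjugation and with evaluation at $\lambda=1$.

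Suppose $E=P\oplus E'\oplus P^*$, where $P,P^*$ are isotropic and in duality, and $E'=(P\oplus P^*)^\perp$. The corresponding *standard model* is
$$\mathcal T=RP\oplus\lambda RE'\oplus RP^*,\qquad\Lambda=\mathbb C[\mu]\,(P\oplus\lambda E'\oplus\mu P^*).\tag{8}$$

**Lemma 4.** *If $y$ is full and $\mu U\ne0$, then $(\mathcal T,\Lambda)$ is isomorphic to a standard model with $\dim P$ odd.*

*Proof.* **Splitting type.** We have $\mathbf Y\in\mu^{-1}\Lambda\cap\mu\bar\Lambda$. If $v\in\mu\Lambda\cap\bar\Lambda$, then $\langle v,\mathbf Y(z)\rangle\in\mu\mathbb C[\mu]\cap\mathbb C[\mu^{-1}]=0$ for all $z$. Fullness gives $v=0$.

By the Birkhoff–Grothendieck theorem, there are a basis $v_i$ of $\Lambda$ and integers $d_i$, unique up to order, such that the $\mu^{-d_i}v_i$ form a $\mathbb C[\mu^{-1}]$-basis of $\bar\Lambda$. Since $\mu\Lambda\cap\bar\Lambda=0$, all $d_i\ge0$. The dual basis, defined by $\langle v_i^*,v_j\rangle=\mu\delta_{ij}$, has the same properties with exponents $2-d_i$. So $d_i\in\{0,1,2\}$, and the values $0$ and $2$ occur equally often, say $e$ times each.

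**Reality.** Put $w_i=\lambda^{-d_i}v_i$ and $H_l=\lambda^{-l}\Lambda\cap\lambda^l\bar\Lambda$. The space $H_l$ is invariant under conjugation. It has the basis
$$\lambda^jw_i,\qquad|j|\le l-d_i,\quad j\equiv l-d_i\pmod 2.$$
So the $w_i$ with $d_i=l$ span a complement of $\lambda H_{l-1}+\lambda^{-1}H_{l-1}$ in $H_l$. Replacing them by a basis of any other complement is a block triangular change, after which the $\lambda^{d_i}w_i$ and $\lambda^{-d_i}w_i$ are still bases of $\Lambda$ and $\bar\Lambda$. We may thus take all $w_i$ real. Let $P,E',P^*$ be the real spans of those with $d_i=0,1,2$ respectively.

**Orthogonality.** We have
$$\langle H_j,H_l\rangle\subset\lambda^{2-j-l}\mathbb C[\mu]\cap\lambda^{j+l-2}\mathbb C[\mu^{-1}].$$
Hence $P\perp P\oplus E'$, and the pairings on $P\times P^*$ and $E'\times E'$ are constant. They are nondegenerate because the whole Gram matrix is.

Subtract from each basis vector of $P^*$ its orthogonal projection to $E'$; the coefficients lie in $\operatorname{span}(\lambda^{-1},\lambda)$. Then replace each basis vector $w_i$ of $P^*$ by $w_i-\frac12\sum_j\langle w_i,w_j\rangle p_j$, where $p_j$ is the dual basis of $P$; these coefficients lie in $\operatorname{span}(\mu^{-1},1,\mu)$. Both changes are real and of the permitted kind. Afterwards $P^*$ is isotropic and orthogonal to $E'$. The map $w_i\mapsto w_i(1)$ now gives the isomorphism with (8).

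**Parity.** Equip $(\mu^{-1}\Lambda/\mu\Lambda)\oplus(\mu\bar\Lambda/\mu^{-1}\bar\Lambda)$ with the difference of the two forms $(\,,)$. This space has dimension $4(n+2)$. The space $H_2$ has dimension $2(n+2)$ and embeds diagonally as a Lagrangian.

The Lagrangians induced by $\Lambda\oplus\bar\Lambda$ and $\mathcal I\oplus\bar{\mathcal I}$ meet in even codimension, so they lie in the same family. Their intersections with $H_2$ therefore have dimensions of equal parity. These dimensions are $\dim H_0=e$ and $\dim(\mathcal I\cap\bar{\mathcal I})=1$. ∎

## 4. The classification

We first define type I in any signature. Let $E=P\oplus E'\oplus P^*$ as above. Let $f$ be rational and $E_{\mathbb C}$-valued, with $f_{m+1}$ isotropic of generic dimension $m+2$. Let $\theta$ be rational and skew and satisfy (1). For unknowns $t_0,\dots,t_m\in\mathbb C$ and $c\in P$, write
$$a=\sum_jt_jf^{(j)}=\gamma+X+q\in P_{\mathbb C}\oplus E'_{\mathbb C}\oplus P^*_{\mathbb C},\qquad b=c+\bar X .$$
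Consider the real-linear system
$$q=\bar q,\qquad\langle b,f^{(j)}\rangle=\sum_it_i\theta_{ij}\quad(0\le j\le m).\tag{9}$$
If its solution space is generically a line, we say that
$$Y=q+2\operatorname{Re}X+2\operatorname{Re}\gamma+c\tag{10}$$
is of *general type I*. The analogue of (3) is
$$h=\operatorname{Re}\Big(\langle F_0,b\rangle+\sum_{j=0}^mt_jg_j\Big),\qquad F_0'=\varphi f,\quad g_{j+1}=g_j'-\varphi\theta_{0j},\tag{11}$$
with $F_0,\varphi,g_0$ rational.

**Theorem D.** *Let $r$ be arbitrary, let $y:S^2\to Q^n_r$ be a spacelike immersion, and let $\ell_i$ be a basis of the radical of $E_y$. Then $y$ is Willmore if and only if, for some complement $E_0$ of the radical in $E_y$, the decomposition $Y=Y_0+\sum h_i\ell_i$ has one of the following forms:*

* *$Y_0$ is of general type I in $E_0$ with $\dim P$ odd, and each $h_i$ has the form (11);*
* *$Y_0$ is of type II in $E_0$, and each $h_i$ has the form (4).*

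*Proof.* **Step 1: admissible families in the standard model.** Define $\iota:E_{\mathbb C}\to\Lambda$ by $\iota(\gamma+X+q)=\gamma+\lambda X+\mu q$. Write $[a,b]$ for the class of $\mu^{-1}\iota a+\iota b$ modulo $\mu\Lambda$. Then
$$\langle[a,b],[\tilde a,\tilde b]\rangle\equiv\mu^{-1}\langle a,\tilde a\rangle+\langle a,\tilde b\rangle+\langle b,\tilde a\rangle\pmod{\mu\mathbb C[\mu]}.\tag{12}$$

Let $f,\dots,f^{(m+1)}$ be independent. By (12), the Lagrangian subspaces of $\mu^{-1}\Lambda/\mu\Lambda$ whose first projection is $f_m$ are exactly
$$\mathcal I/\mu\Lambda=\Big\{\Big[\sum_it_if^{(i)},b\Big]:\ \langle b,f^{(j)}\rangle=\sum_it_i\theta_{ij}\ \text{ for }0\le j\le m\Big\}\tag{13}$$
with $\theta$ skew. We claim that such a holomorphic family is admissible if and only if $f_{m+1}$ is isotropic and (1) holds.

By (12), condition (c) says that $f_{m+1}\perp f_{m+2}$. By differentiation, this is equivalent to isotropy of $f_{m+1}$. Isotropy also makes $\mathcal I$ a lattice, because $\mu[a,b]=[0,a]$.

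For (b), choose sections $u_i=[f^{(i)},b_i]$ of (13), for $0\le i\le m$. Together with the vectors $[0,w]$, $w\perp f_m$, they span it. The form $B$ vanishes on pairs of the latter vectors, and
$$\begin{aligned}B(u_i,[0,w])&=\delta_{im}\langle f^{(m+1)},w\rangle,\\ B(u_i,u_j)&=\theta_{ij}'-\theta_{i+1,j}-\theta_{i,j+1}\qquad(i,j<m).\end{aligned}$$
Choose $w$ with $\langle f^{(m+1)},w\rangle=1$. The Pfaffian of $B$ on $u_i,u_j,u_m,[0,w]$ equals $B(u_i,u_j)$, so (b) implies (1). Conversely, (1) makes the nonzero form $B$ vanish on a hyperplane, so it has rank two. This proves the claim.

The same formulas show that, for $i<m$, adding a suitable multiple of $[0,w]$ to $u_i$ gives a section of $\ker B$.

The real elements of $\mu^{-1}\Lambda\cap\mu\bar\Lambda$ are
$$\mathbf Y=q+\lambda^{-1}X+\lambda\bar X+\mu^{-1}\gamma+c+\mu\bar\gamma,\qquad q\in P^*,\ c\in P.$$
The class of this element is $[\gamma+X+q,\ c+\bar X]$. So the real elements of $\mathcal I\cap\bar{\mathcal I}$ correspond to the solutions of (9), and their values at $\lambda=1$ are given by (10).

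**Step 2: sufficiency.** For general type I, apply Proposition 1 to the family (13). For type II, apply it to $\mathcal T=RE_0$ and $\mathcal I=\Pi\oplus\mu\mathbb C[\mu]E_0$. This family is admissible: (a) and (b) are the hypotheses on $\Pi$, and (c) holds because $\mathcal I^{(2)}\subset\mathbb C[\mu]E_0$. In both cases $Y_0$ is Willmore on a dense open set.

The function (4) is $\operatorname{Re}(F,\mathbf Y_0)$ with $F=F_0$. For (11), choose a holomorphic $F_1$ with $\langle F_1,f^{(j)}\rangle=g_j$ for $0\le j\le m+1$, and put $F=[F_0,F_1]$. The recursion in (11) says exactly that $\langle F_1',f^{(j)}\rangle=\varphi\theta_{0j}$ for $j\le m$, that is, $F'\in\mathcal I$. By (12), $h=\operatorname{Re}(F,\mathbf Y_0)$.

Proposition 1 and (6) show that $y$ is Willmore on a dense open set, hence everywhere. This argument is local, so it only needs the data to be locally holomorphic.

**Step 3: necessity for full $y$.** If $\mu U\ne0$, then Lemmas 3 and 4 and Step 1 show that $y$ is of general type I with $\dim P$ odd. The functions $\theta_{ij}$ are rational because $f$ and $\mathcal I$ are.

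If $\mu U=0$, then $\langle\Lambda_+,\Lambda_+\rangle\subset\mathbb C[\mu]$. The products $\langle\mathbf Y(z),\mathbf Y(\tilde z)\rangle$ are real, so they are independent of $\mu$. Choose points $z_i$ such that the $Y(z_i)$ form a basis of $E$. The $\mathbf Y(z_i)$ have a constant invertible Gram matrix, so they form an $R$-basis of $\mathcal T$.

Sending $\mathbf Y(z_i)$ to $Y(z_i)$ gives an isomorphism $\mathcal T\cong RE$. Under it, $\mathbf Y=Y$ and $\Lambda_+\subset\mathbb C[\mu]E$. By (a), $\mathcal I=\Pi\oplus\mu\mathbb C[\mu]E$ with $\Pi$ Lagrangian. So $y$ is of type II.

**Step 4: necessity in general.** Choose $E_0$ to contain the real form of $V_{z_0}$. By (6), $Y_0$ is a full Willmore sphere in $E_0$, so Step 3 applies to it. Also by (6), we may treat each $h=h_i$ separately. So let $Y=Y_0+h\ell$ in $E_0\oplus\operatorname{span}(\ell,\ell^*)$, where $\ell,\ell^*$ are null and orthogonal to $E_0$, and $\langle\ell,\ell^*\rangle=1$.

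Apply Proposition 2 to both $Y$ and $Y_0$. The constant vector $\ell$ lies in $V^\perp$, so $\Phi\ell=\ell$. The projection $\ell^\perp\to E_0$ maps $V$ to $V_0$ and $V^\perp\cap\ell^\perp$ to $V_0^\perp$. It therefore intertwines the two families $d^\lambda$, and maps $\{v\in\mathcal I:\langle v,\ell\rangle=0\}$ into $\mathcal I_0$. Moreover,
$$\mathcal T=\mathcal T_0\oplus\lambda R\ell\oplus\lambda R\ell^*,\qquad\mathbf Y=\mathbf Y_0+\mathbf h\ell,$$
where $\mathbf h\in\lambda R$ is real and $\mathbf h(1)=h$.

At each point, $\mathcal J$ contains a vector $\sigma$ with $\langle\sigma,\ell\rangle=\lambda$: take $\lambda\Phi\xi$ with $\xi\in V^\perp$ and $\langle\xi,\ell\rangle=1$. These vectors lie in a fixed finite-dimensional space. There the conditions on $\sigma$ form a linear system with rational coefficients, so $\sigma$ can be chosen rational in $z$.

Let $\sigma_0$ be its $\mathcal T_0$-component. Since $\sigma'\in\mathcal I$ and $\langle\sigma',\ell\rangle=0$, we have $\sigma_0'\in\mathcal I_0$. Also
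$$\langle\sigma,\mathbf Y\rangle=\lambda\mathbf h+\langle\sigma_0,\mathbf Y_0\rangle\in\mu\mathbb C[\mu].$$
So for $i\ge0$ the coefficient of $\lambda^{-2i-1}$ in $\mathbf h$ is $-(\mu^i\sigma_0,\mathbf Y_0)$. As $\mathbf h$ is real and odd in $\lambda$, we obtain for large $M$
$$h=\operatorname{Re}(F,\mathbf Y_0),\qquad F=-2\sum_{i=0}^M\mu^i\sigma_0,\qquad F'\in\mathcal I_0 .$$

Now use the normal forms of Step 3. In type II, the $\mu^0$-coefficient $F_0$ of $F$ gives (4).

In general type I, $F$ is constant modulo $\mu^{-1}\Lambda$. Since $\mathcal T_0=\mu^{-1}\Lambda+\mu\bar\Lambda$, the constant may be taken in $\mu\bar\Lambda$. Replacing it by its conjugate changes neither $h$ nor $F'$. So we may assume $F=[F_0,F_1]$, with $F_0'=\sum_{i\le m}\varphi_if^{(i)}$.

Subtracting a rational section of $\ker B$ from $F$ preserves both $h$ and the condition $F'\in\mathcal I_0$. By Step 1, for $1\le i\le m$ there is such a section with first component $\varphi_if^{(i-1)}$. Subtracting these successively for $i=m,\dots,1$, we arrange $F_0'=\varphi f$. With $g_j=\langle F_1,f^{(j)}\rangle$, the computation of Step 2 gives (11). ∎

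**Proof of Theorem A.** The space $E_y$ contains a subspace of signature $(3,1)$. For $r\le1$ it is therefore either nondegenerate, or equal to $E_0\oplus\mathbb R\ell$ with $E_0$ of index one.

For type II, the complexification of $Y^\perp/Y$ splits into the conjugate isotropic subspaces $\Pi/Y$ and $\bar\Pi/Y$. So $Y^\perp/Y$ has an orthogonal complex structure, and hence even index. This excludes type II in a space of index two.

For general type I, $\dim P$ is odd and at most two. So $P=\mathbb Rp$ and $P^*=\mathbb Ro$, with $\langle o,p\rangle=-1$. By fullness and analyticity of $Y_0$, we have $q\ne0$ on a dense open set. Thus $\langle f,p\rangle\not\equiv0$, and in Lemma 3 we may rescale $f$ so that
$$f=o+Z+\tfrac12(Z\cdot Z)p .$$
The conditions on $f$ become those imposed on $Z$ in type I.

Now $q=t_0o$, and we normalize $t_0=1$. The equations (9) with $j\ge1$ become (2), and the one with $j=0$ determines $c$. The solution space is a line with $t_0\neq0$ exactly when (2) is uniquely solvable. Skewness of $\theta$ gives $\langle a,b\rangle=0$, so $c=(X\cdot\bar X)p$. Since $a$ is null, $\gamma=\frac12(X\cdot X)p$. Hence (10) is $o+x+\frac12(x\cdot x)p$.

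Finally, writing $F_0=uo+G+wp$ turns (11) into (3). Conversely, given (3), take for $w$ a local primitive of $\frac12u'\,Z\cdot Z$ and apply Step 2. ∎

## 5. Proof of Theorem B

Use the notation of Proposition 2 and §3. Constant sections of $\mathcal I$ lie in $\ker B$, so $\Lambda_-\subset\mathcal J$. Put $J=\mathcal J/\Lambda_-$, a holomorphic subbundle of $S^2\times U$.

**The degree of $J$.** Let $\nabla$ be $d$ followed by projection onto $\mathcal J$ along $\bigoplus_{j\le0}T^j$. Vectors of $\Lambda_-$ are parallel, so $\nabla$ descends to $J$.

If a section $v$ of $\mathcal J$ has $T^1$-component $\lambda\Phi\xi$, then $\nabla_{\bar z}v=\bar\partial v$ and $\nabla_zv=\partial v-\Phi A\xi$. By (7) and (5),
$$[\nabla_z,\nabla_{\bar z}]v=\lambda\Phi\bar AA\xi=-2\langle\xi,\kappa\rangle\,\lambda\Phi\bar\kappa .$$
This operator has finite rank and kills $\Lambda_-$, so its trace on $J$ is $-2\langle\kappa,\bar\kappa\rangle$. The Chern–Weil formula gives
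$$\deg J=-\tfrac2\pi W(y).$$

The form $B\,dz$ identifies $\bigwedge^2(I/J)$ with the canonical bundle, so $\deg I=\deg J-2$. Choose a real form of $U$ on which $(\,,)$ is positive definite. Taking real parts maps each Lagrangian $I(z)$ isomorphically onto it. So $I$ is trivial as a real bundle, and $\deg I\equiv w_2(I)=0\pmod 2$.

A holomorphic subbundle of a trivial bundle has non-positive degree. Therefore, for an integer $k\ge1$,
$$\deg I=-2k,\qquad\deg J=-2(k-1),\qquad W(y)=\pi(k-1).$$

**The dimension bound.** Split $J=\bigoplus\mathcal O(-b_i)$, with all $b_i\ge0$. If some $b_i\le1$, then $J$ has a nonzero section $v_0+zv_1$ over $\mathbb C$, with $v_0,v_1$ constant. Its derivative $v_1$ is a constant section of $I$. So $v_1=0$, and then $v_0=0$, a contradiction. Thus all $b_i\ge2$, and
$$\operatorname{rank}J\le k-1 .$$

Let $\mathcal Y\subset\Lambda_+$ be the complex span of all $\mathbf Y(z)$, and put $\mathcal N=\mathcal Y\cap\mathcal J$. Off a finite set, $\mathcal N$ is a holomorphic bundle. We have $\mathcal Y\cap\mathcal K=T^0\oplus\mathcal N$. This bundle is $\bar\partial$-stable and contains $\partial\mathcal N$. Together with the conjugate statements, this shows that $\bar{\mathcal N}\oplus T^0\oplus\mathcal N$ is constant. It contains $\mathbf Y$, so it equals $\mathcal Y$.

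Since $\bar{\mathcal J}\cap\mathcal K=0$, the space $\bar{\mathcal N}$ embeds in $\Lambda_+/\mathcal K\cong J^*$. Evaluating at $\lambda=1$, we get
$$\dim E_y\le\dim\mathcal Y\le4+2\operatorname{rank}J\le2k+2 .$$

If $W=0$, then $\dim E_y=4$ and $y$ is round. Conversely, round spheres have $\kappa=0$.

For sharpness, take distinct points $p_j$ and the curve $\big(\frac1{z-p_1},\dots,\frac1{z-p_k}\big)$ in $\mathbb C^k$. It is minimal, with $k$ embedded planar ends and total curvature $-4\pi(k-1)$. It compactifies to a full Willmore sphere in $S^{2k}$ with $W=\pi(k-1)$. This proves parts 1 and 2.

**Part 3.** By Step 3 above, $\mu U\ne0$. Extend $O=f_m$ and its annihilator $I\cap L$ to bundles over $S^2$. Both have degree $-\delta_m$, where $\delta_j$ denotes the degree of the osculating curve $f_j$. The map $I/(I\cap L)\to O$ is generically an isomorphism. So $\deg I\le-2\delta_m$, that is, $k\ge\delta_m$.

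The values of $f$ span $U/L$. By (12), the form $\langle\,,\rangle$ on this span is induced by $(\mu\,\cdot,\cdot)$, so it is nonzero. Let $C\ne0$ be the quotient of the span by its radical. The image $\hat f$ of $f$ spans $C$ and satisfies $\hat f_{m+1}\perp\hat f_{m+2}$. Hence $\hat f_{m+2}\ne C$, so these two spaces have dimensions $m+2$ and $m+3$. It follows that
$$n+2\ge\dim C\ge2m+5 .$$

Thus $[f]$ is a full rational curve in some $\mathbb{CP}^\nu$ with $\nu\ge2m+4$. The Plücker formulas [GH, §2.4] give $\delta_{j-1}-2\delta_j+\delta_{j+1}\le-2$, with $\delta_{-1}=\delta_\nu=0$. By concavity,
$$k\ge\delta_m\ge(m+1)(\nu-m)\ge(m+1)(m+4).$$
A full sphere in $Q^n_1$ is never of type II, and it is stationary when $m=0$. This gives the last assertion. ∎

## 6. Proof of Theorem C

Let $n=2\nu$ with $\nu\ge6$. Choose distinct points $p_1,\dots,p_\nu\in\mathbb C$, and put
$$\chi(z)=\prod_j(z-p_j),\qquad Z=c+\Big(\frac1{z-p_1},\dots,\frac1{z-p_\nu}\Big),\quad c\in\mathbb C^\nu .$$

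**The metric.** Define a nonzero symmetric bilinear form on $\mathbb C^\nu$ by $S_{ij}=(p_i-p_j)^6/(\chi'(p_i)\chi'(p_j))$. Partial fractions give
$$S(Z'(z),Z'(w))=\partial_z\partial_w\frac{(z-w)^6}{\chi(z)\chi(w)}=O\big((z-w)^4\big).$$
So $S$ vanishes on $\operatorname{span}(Z',Z'')$.

Choose linear coordinates in which $S=w_1^2+\dots+w_l^2$. Define a positive Hermitian form by $H=\frac12|w_1|^2+2\sum_{j\ge2}|w_j|^2$. Then $g=H+\operatorname{Re}S$ has index one, so $(\mathbb C^\nu,g)=\mathbb R^n_1$.

**The surface.** Let $X(z)$ be the point $H$-closest to the origin on the complex tangent line of $Z$ at $z$. Identify $\mathbb R^n_1\otimes\mathbb C$ with $\mathbb C^\nu\oplus\overline{\mathbb C^\nu}$. Then $x=(X,\bar X)$ is the surface (2) for the curve $(Z,0)$, with $m=1$ and $\theta=0$.

**It is a spacelike immersion.** Near a pole, write $Z=e/\zeta+c_0+c_1\zeta+\cdots$. Here $c_1$ is not parallel to $e$. The tangent line passes through $c_0+2c_1\zeta+O(\zeta^2)$ with direction $e+O(\zeta^2)$. So $X$ extends smoothly over the pole as an immersion.

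At any other point, including $\infty$ in a local coordinate, the vectors $Z',Z'',Z'''$ are independent, because $[1:Z]$ is a rational normal curve. Write $X=Z+tZ'$ with $t=-H(Z,Z')/H(Z',Z')$. Let $\xi\ne0$ be the component of $Z''$ that is $H$-orthogonal to $Z'$. Then
$$X_z=t\xi,\qquad X_{\bar z}=\tau Z',\qquad\tau=t_{\bar z}=-H(X,Z'')/H(Z',Z').$$
So $X$ is immersed unless $H(Z,Z')=H(Z,Z'')=0$. For each $z$ this condition on $c$ has real codimension four. For almost every $c$ it therefore holds nowhere, and we fix such a $c$.

Since $S$ vanishes on the image of $dX$, the forms $g$ and $H$ induce the same metric. So $x$ is spacelike, and it is Willmore by Step 2 of §4.

**It is not S-Willmore.** At a point $z_0$ where $H(Z,Z)$ is minimal, we have $t=0$, $t_z=-1$ and $\tau\ne0$. There
$$x_z=(0,\bar\tau\bar Z'),\quad x_{\bar z}=(\tau Z',0),\quad x_{zz}=(-\xi,\,*\bar Z'),\quad x_{z\bar z}=(\tau\xi,\bar\tau\bar\xi),$$
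where $*$ is a scalar. The first component of $x_{zz\bar z}$ is $\tau Z'''$ modulo $Z',Z''$. So these five derivatives are independent. Hence $Y_{zz}$ and $Y_{zz\bar z}$ are independent modulo $V$, which means $\kappa\wedge D_{\bar z}\kappa\ne0$.

**It is full.** Suppose $\alpha\,g(x,x)+g(x,v)+\beta=0$ with real constants $\alpha,v,\beta$. By differentiation and conformality, $\eta=2\alpha x+v$ is orthogonal to $x_z,x_{\bar z},x_{zz},x_{\bar z\bar z}$. At $z_0$ the span of these vectors contains $x_{z\bar z}$. But $g(\eta,x_{z\bar z})=-2\alpha\,g(x_z,x_{\bar z})$, so $\alpha=0$.

Thus $v$ is orthogonal to all derivatives of $x$. Near $z_0$, the five derivatives above form a basis of $\operatorname{span}(Z',Z'',Z''')\oplus\operatorname{span}(\bar Z',\bar Z'')$. So $v\perp(Z'(z),0)$ for $z$ near $z_0$, and hence $v\perp\mathbb C^\nu\oplus0$. As $v$ is real, $v=0$, and then $\beta=0$. ∎
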